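\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

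\begin{document}

\title{Joint ergodicity through primitive extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two conditions of Berend and Bergelson imply joint ergodicity for every $\Z^r$-system when the coordinates of the iterates are linear combinations of Hardy field functions of polynomial growth and tempered functions with separated growth rates. The converse holds in the absence of logarithmic terms. This proves an explicit form of a conjecture of Donoso, Koutsogiannis and Sun, and extends the recent solution of the problem for Hardy sequences to general $\Z^r$-valued iterates. The proof needs neither the Host--Kra structure theorem nor seminorm smoothing. Its main step holds for arbitrary sequences, and shows that the Host--Kra factors in Frantzikinakis' joint ergodicity criterion can be replaced by the distal factor. We also show that, without the separation assumption, the two conditions do not suffice.
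\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\cX,\mu,(T^u)_{u\in\Z^r})$ be a \emph{system}, that is, a measure preserving action of $\Z^r$ on a standard probability space. This article concerns the behaviour in $L^2(\mu)$ of the multiple ergodic averages
\begin{equation}\label{E:avg}
\frac1N\sum_{n=1}^N T^{\ba_1(n)}f_1\cdot\ldots\cdot T^{\ba_\ell(n)}f_\ell ,
\end{equation}
where $\ba_1,\dots,\ba_\ell\colon\N\to\Z^r$ and $f_1,\dots,f_\ell\in L^\infty(\mu)$. The averages of $T_1^{a_1(n)}f_1\cdots T_\ell^{a_\ell(n)}f_\ell$, for commuting $T_j$, are the special case in which each $\ba_j$ stays on a coordinate axis. We call this the \emph{scalar case}.

In his proof of Szemer\'edi's theorem, Furstenberg \cite{Fu77} showed that \eqref{E:avg} tends to the product of the integrals when $r=1$, $\ba_j(n)=jn$ and the system is weakly mixing. Bergelson \cite{Be} did the same for polynomials. This behaviour has a name.

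\begin{definition*}
The sequences $\ba_1,\dots,\ba_\ell$ are \emph{jointly ergodic} for the system if \eqref{E:avg} converges in $L^2(\mu)$ to $\prod_j\int f_j\,d\mu$ for all bounded $f_1,\dots,f_\ell$. If $\ell=1$, we call $(T^{\ba_1(n)})_n$ \emph{ergodic}.
\end{definition*}

For linear iterates there is a simple characterization.

\begin{theorem*}[\cite{BB}]
Commuting transformations $T_1,\dots,T_\ell$ are jointly ergodic along $n$ if, and only if, $T_1\times\dots\times T_\ell$ and all the $T_iT_j^{-1}$, $i\ne j$, are ergodic.
\end{theorem*}

Donoso, Koutsogiannis and Sun asked how far this extends (see \cite{DKS1} for vector-valued polynomials and \cite[Problem~1]{DKS2} for general scalar sequences).

\begin{problem}[Joint ergodicity problem]\label{P:1}
For which $\ba_1,\dots,\ba_\ell$ is joint ergodicity equivalent, in every system, to the following two conditions?
\begin{itemize}
\item[(i)] $(T^{\ba_i(n)-\ba_j(n)})_n$ is ergodic for $\mu$ whenever $i\neq j$;
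\item[(ii)] $(T^{\ba_1(n)}\times\dots\times T^{\ba_\ell(n)})_n$ is ergodic for $\mu^{\otimes\ell}$.
\end{itemize}
\end{problem}

In the scalar case, the equivalence holds for generalized linear functions \cite{BLS} and for integer polynomials \cite{DKS1,DFKS,FK1,FK2}. The article \cite{DKS2} established it for a single Hardy field function, or a single sum of a Hardy field function and a tempered function, and conjectured it for several such functions. Its first conjecture, on Hardy fields, was resolved by Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST1,DKKST2}. They proved that (i) and (ii) always imply joint ergodicity for scalar Hardy sequences of polynomial growth, and that (i) need not be necessary when a difference grows like $\log n$. The second conjecture of \cite{DKS2} allows tempered functions, under growth assumptions that are left unspecified there. See \cite{Ku} for a survey.

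The proofs for Hardy sequences have three stages. One controls the averages by box seminorms, upgrades these to Host--Kra seminorms by ``seminorm smoothing'', and applies a criterion of Frantzikinakis \cite{Fr}. We replace the last two stages by a short argument that does not distinguish between scalar and vector iterates, and that applies to the following class.

\begin{definition*}
A \emph{scale} is a finite list of functions $g_1,\dots,g_M$, each derivative of which exists and is nonzero for large $x$, such that for all $k\geq1$:
\begin{itemize}
\item[(S1)] $xg_\nu^{(k+1)}(x)/g_\nu^{(k)}(x)\to\alpha_\nu-k$, for some real numbers $\alpha_\nu$;
\item[(S2)] $x|g_\nu'(x)|\to\infty$;
\item[(S3)] $g_\nu^{(k)}\prec g_{\nu+1}^{(k)}$ for $1\le\nu<M$.\footnote{We write $f\prec g$ if $f(x)/g(x)\to0$ as $x\to\infty$.}
\end{itemize}
A sequence $\be\colon\N\to\R^r$ is \emph{flat} if $\be(n)-\be(m)=O(1)$ for $m\le n\le 2m$. The family $\ba_1,\dots,\ba_\ell\colon\N\to\Z^r$ is \emph{admissible} if, for some scale,
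\begin{equation}\label{E:adm}
\ba_j(n)=\bp_j(n)+\sum_{\nu=1}^M g_\nu(n)\,\bc_{j,\nu}+\be_j(n),\qquad 1\le j\le\ell,
\end{equation}
where the $\bp_j$ are $\R^r$-valued polynomials, $\bc_{j,\nu}\in\R^r$, and the $\be_j$ are flat.
\end{definition*}

The flat terms absorb logarithms, rounding, and arbitrary bounded perturbations.

\begin{theorem}\label{T:main}
Let $\ba_1,\dots,\ba_\ell$ be admissible and consider any system.
\begin{itemize}
\item[(a)] If \emph{(i)} and \emph{(ii)} hold, then $\ba_1,\dots,\ba_\ell$ are jointly ergodic.
\item[(b)] If they are jointly ergodic, then \emph{(ii)} holds, and \emph{(i)} holds for every pair $i\ne j$ for which $\be_i-\be_j$ is bounded.
\end{itemize}
In particular, Problem~\ref{P:1} has a positive answer when all the $\be_i-\be_j$ are bounded.
\end{theorem}

Let $\mathcal T^*$ be the set of smooth functions $t$ for which $xt^{(k+1)}(x)/t^{(k)}(x)$ has a finite limit for every $k\ge0$, the limit for $k=0$ being positive and not an integer. These are the tempered functions with non-integer exponent in the class $\mathcal T$ used in \cite{BK,DKS2}.

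\begin{corollary}\label{C:HT}
Let $\mathcal V$ be the real span of finitely many functions of polynomial growth from one Hardy field and of the polynomials. Let $t_1\prec\dots\prec t_q$ belong to $\mathcal T^*$, and assume that $t_i\prec h$ or $h\prec t_i$ for every $i$ and every nonzero $h\in\mathcal V$. If each coordinate of each $\ba_j$ is within bounded distance of a function in $\mathcal V+\R t_1+\dots+\R t_q$, then the family is admissible and Theorem~\ref{T:main} applies.
\end{corollary}

For $q=0$ and scalar iterates, part (a) is the main theorem of \cite{DKKST2}. For $q>0$ and scalar iterates we obtain \cite[Conjecture~2]{DKS2}, with its growth assumptions made explicit. An example that combines the new features is
\[
\ba_1(n)=\big([n^\pi],[n\log n]\big),\qquad
\ba_2(n)=\Big(\big[n^\pi+n^{1/2}(2+\cos\sqrt{\log n})\big],\big[\sqrt2n^2+\log^2n\big]\Big).
\]

A large part of the proof makes no use of the form of the sequences. Write $e(t)=e^{2\pi it}$, and call $\theta\in\R^r/\Z^r$ an eigenvalue if $T^uf=e(\theta\cdot u)f$ for some $f\ne0$ and all $u$. Consider the condition
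\begin{itemize}
\item[(E)] $\frac1N\sum_{n\le N}e\big(\sum_j\theta_j\cdot\ba_j(n)\big)\to0$ whenever $\theta_1,\dots,\theta_\ell$ are eigenvalues, not all zero.
\end{itemize}

\begin{theorem}\label{T:arb}
Let $\ba_1,\dots,\ba_\ell\colon\N\to\Z^r$ be arbitrary and let the system be ergodic.
\begin{itemize}
\item[(a)] Joint ergodicity implies \emph{(ii)}.
\item[(b)] Joint ergodicity holds if, and only if, \emph{(E)} holds and \eqref{E:avg} tends to $0$ whenever some $f_j$ is orthogonal to the maximal distal factor.
\end{itemize}
In particular, on distal systems joint ergodicity is equivalent to \emph{(ii)} for all sequences.
\end{theorem}

Part (a) was proved for scalar Hardy sequences in \cite{DKKST2}. The criteria of \cite{Fr,BF,FK1} have a Host--Kra factor in place of the distal one, and are proved by degree lowering. Host--Kra factors are distal, so (b) strengthens them for ergodic $\Z^r$-actions.

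We do not classify all the sequences in Problem~\ref{P:1}. Our last result shows that regularity cannot simply be dropped, even for smooth functions of polynomial growth. It also shows that one cannot remove the restriction on the $\be_i-\be_j$ by asking only for weak convergence in (i), although that weaker condition is always necessary.

\begin{theorem}\label{T:counter}
There is a mixing $\Z^2$-system in which each of the following occurs for a family of three sequences that is not jointly ergodic.
\begin{itemize}
\item[(a)] The coordinates are integer parts of functions in $\mathcal T^*$, and \emph{(i)} and \emph{(ii)} hold.
\item[(b)] The coordinates are integer parts of functions from a Hardy field, \emph{(ii)} holds, and \emph{(i)} holds in the sense of weak convergence.
\end{itemize}
\end{theorem}

\subsection{Strategy of the paper}
Joint ergodicity on the Kronecker factor is condition (E), and we climb from there to the whole system. As in the work of Furstenberg and Katznelson \cite{FuK} and of Bergelson and Leibman \cite{BL}, each step is a primitive extension. It is almost periodic along a subspace $V$ and weakly mixing in all other directions. Since our iterates move in irrational directions, we take $V\subseteq\R^r$ to be a real subspace.

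If some difference $\ba_i-\ba_j$ stays close to $V$, then (i) and (ii) say that the system is already ergodic along a neighbourhood of $V$. In Section~\ref{S:lift} we show that this alone lets joint ergodicity pass through the extension, whatever the other iterates do. This also gives Theorem~\ref{T:arb}.

If no difference stays close to $V$, we discard the $V$-components and are left with a relative weak mixing theorem. To prove it, we approximate the iterates by variable polynomials (Section~\ref{S:var}), regard the coefficients of these as new transformations, and apply the polynomial estimate of \cite{DFKS} (Section~\ref{S:wm}). That estimate only sees leading coefficients, which is why smoothing was needed in earlier work. Here it suffices, because every direction that survives the projection is weakly mixing.

Theorem~\ref{T:main} is proved in Section~\ref{S:main}, and the remaining results in Section~\ref{S:app}.

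\subsection{Notation}
We write $\E_{n\in A}$ for the average over a finite set $A$, $[v]$ for the coordinatewise integer part, and $\D$ for the closed unit disc. A \emph{factor} is an invariant sub-$\sigma$-algebra, and $\cK$ is the Kronecker factor, generated by the eigenfunctions. We write $f\perp\cY$ if $\E(f|\cY)=0$. When taking weak limits of measures, we assume without loss of generality that $X$ is compact metric and the action is continuous. Finally, $\ba_0=0$, and all terms of \eqref{E:adm} vanish for $j=0$.

\section{Lifting joint ergodicity through almost periodic extensions}\label{S:lift}

In this section the sequences are arbitrary. We say that they are jointly ergodic \emph{on a factor} $\cY$ if the definition holds for $\cY$-measurable functions. By approximation, this property passes to the factor generated by an increasing chain. In an ergodic system the eigenfunctions have constant modulus, so joint ergodicity on $\cK$ is equivalent to (E).

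A sequence $(\nu_N)$ of finitely supported probability measures on $\Z^r$ is \emph{weakly ergodic} if
\[
\sum_u\nu_N(u)\int T^uf\cdot g\,d\mu\to\int f\,d\mu\int g\,d\mu\qquad\text{for all }f,g\in L^2(\mu).
\]
A set $E\subseteq\Z^r$ is \emph{ergodic} if it supports such a sequence.

\begin{lemma}\label{L:mix}
If $(\nu_N)$ is weakly ergodic, $f,g\in L^2(\mu)$ and $f\perp\cK$, then
\[
\sum_u\nu_N(u)\Big|\int T^uf\cdot g\,d\mu\Big|\to0 .
\]
\end{lemma}

\begin{proof}
Choose $w(u)$ of modulus one so that $w(u)\int T^uf\cdot g\,d\mu\geq0$. Along any free ultrafilter, set
\[
B(f',g')=\lim_N\sum_u\nu_N(u)w(u)\int T^uf'\cdot g'\,d\mu .
\]
Weak ergodicity, applied to $|f'|$ and $|g'|$, gives $|B(f',g')|\le\norm{f'}_1\norm{g'}_1$. Hence $B(f',g')=\int (f'\otimes g')\,\Phi\,d(\mu\times\mu)$ for a bounded function $\Phi$. Since $B(T^vf',T^vg')=B(f',g')$, the function $\Phi$ is invariant under the diagonal action, and so it is $\cK\otimes\cK$-measurable. Thus $B(f,g)=0$.
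\end{proof}

Let $\cY$ be a factor. A set $\mathcal F\subseteq L^2(\mu)$ is \emph{$\cY$-compact} if for every $\varepsilon>0$ there are $g_1,\dots,g_m\in L^\infty(\mu)$ such that every element of $\mathcal F$ is within $\varepsilon$, in $L^2(\mu)$, of a sum $\sum_ic_ig_i$ with $\cY$-measurable $c_i$ bounded by $1$. This property is preserved by finite unions, sums, conjugation, the maps $T^u$, and products of uniformly bounded sets. It also holds for a set that lies arbitrarily close to $\cY$-compact sets.

A function $f$ is \emph{almost periodic over $\cY$ along $E\subseteq\Z^r$} if $\{T^uf:u\in E\}$ is $\cY$-compact. By the properties just listed, the bounded functions of this kind are the bounded functions measurable with respect to a factor containing $\cY$. A factor $\cX'\supseteq\cY$ is almost periodic over $\cY$ along $E$ if all functions in $L^\infty(\cX')$ are. In that case the $g_i$ can be taken $\cX'$-measurable, by conditioning.

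The next lemma is modelled on Furstenberg's proof that distal and weakly mixing systems are disjoint. Its point is that $E$ can be very thin, and need not be a subgroup.

\begin{lemma}\label{L:disj}
Let $\cK\subseteq\cY\subseteq\cX'$ be factors, with $\cX'$ almost periodic over $\cY$ along an ergodic set. Let $\lambda$ be a joining of $X$ with a system $(Z,\cZ,\zeta)$. If $\cY$ and $\cZ$ are independent under $\lambda$, then so are $\cX'$ and $\cZ$.
\end{lemma}

\begin{proof}
Let $f\in L^\infty(\cX')$ satisfy $|f|\le1$ and $f\perp\cY$. It suffices to show that $\psi=\E_\lambda(f|\cY\otimes\cZ)$ vanishes. The measures $\lambda$ and $\mu\times\zeta$ agree on $\cY\otimes\cZ$, so we may also view $\psi$ as a function on the product system.

Let $E$ be the ergodic set, let $(\nu_N)$ be weakly ergodic and supported on $E$, and fix $\varepsilon>0$. Apply the Gram--Schmidt process over $\cY$ to the functions $g_i$ in the definition of $\cY$-compactness. This gives $e_1,\dots,e_m\in L^2(\mu)$ with $\E(|e_i|^2|\cY)\le1$ and
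\[
\Big\Vert T^uf-\sum_i\E(T^uf\cdot\overline{e_i}\,|\cY)\,e_i\Big\Vert_2\le\varepsilon\qquad(u\in E).
\]
Put $\psi_i=\E_\lambda(e_i|\cY\otimes\cZ)$. Then $\overline{e_i}\psi_i\in L^2(\mu\times\zeta)$, because $\E(|e_i|^2|\cY)\le 1$. For $u\in E$, the invariance of $\lambda$ gives, up to an error of at most $\varepsilon$,
\begin{align*}
\norm{\psi}_2^2=\int T^uf\cdot\overline{T^u\psi}\,d\lambda
&\approx\sum_i\int\E(T^uf\cdot\overline{e_i}\,|\cY)\,\psi_i\,\overline{T^u\psi}\,d(\mu\times\zeta)\\
&=\sum_i\int T^u(f\overline\psi)\cdot\overline{e_i}\psi_i\,d(\mu\times\zeta).
\end{align*}
In the product system, $f\overline\psi$ is orthogonal to $\cY\otimes\cZ$, and hence to $\cK\otimes\cZ$. So it is an $L^2$-limit of finite sums of functions $f'\otimes h$ with $f'\perp\cK$. Approximate $\overline{e_i}\psi_i$ by sums of tensor products as well. By Lemma~\ref{L:mix}, the $\nu_N$-average of each of the last integrals tends to $0$. Therefore $\norm\psi_2^2\le\varepsilon$.
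\end{proof}

\begin{proposition}\label{P:lift}
Let $\cK\subseteq\cY\subseteq\cX'$ be as in Lemma~\ref{L:disj}. If $\ba_1,\dots,\ba_\ell$ are jointly ergodic on $\cY$, then they are jointly ergodic on $\cX'$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_\ell\in L^\infty(\cX')$ be bounded by $1$, one of them having integral zero, and let $A_N$ be the average \eqref{E:avg}. By multilinearity, it is enough to show that $\norm{A_N}_2\to0$. Pass to a subsequence along which $\norm{A_N}_2$ converges.

Let $Z_0=\D^{\Z^r}$, with the shift action and the Borel $\sigma$-algebra $\cZ_0$. Consider the distribution of
\[
\Big(\big(\overline{A_N(T^ux)}\big)_{u\in\Z^r},\ T^{\ba_1(n)}x,\dots,T^{\ba_\ell(n)}x\Big)\in Z_0\times X^\ell,
\]
where $x$ has law $\mu$ and $n$ is uniform in $\{1,\dots,N\}$. Along a further subsequence it converges weakly to a measure $\lambda$ that is invariant under the diagonal action. All marginals on copies of $X$ equal $\mu$. Hence the convergence also holds for tensor products of a continuous function on $Z_0$ with bounded measurable functions on the copies of $X$.

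Joint ergodicity on $\cY$ is a statement about norm convergence, so $\cZ_0$ and the $\ell$ copies of $\cY$ are independent under $\lambda$. Apply Lemma~\ref{L:disj} to one copy at a time, with $Z$ generated by all the other factors in the current list. We find that $\cZ_0$ and the $\ell$ copies of $\cX'$ are independent. If $\omega$ is the zero coordinate of $Z_0$, then
\[
\lim\norm{A_N}_2^2=\int\omega\otimes f_1\otimes\dots\otimes f_\ell\,d\lambda=\int\omega\,d\lambda\,\prod_j\int f_j\,d\mu=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arb}]
(a) Joint ergodicity implies (E), and this gives (ii) for tensor products of eigenfunctions. It remains to treat $f_1\otimes\dots\otimes f_\ell$, with all $f_i$ bounded by $1$ and some $f_j\perp\cK$. The sequence $(T^{\ba_j(n)})_n$ is ergodic. Therefore the distributions of $\ba_j(n)-\ba_j(m)$, for $n,m\le N$, form a weakly ergodic sequence. By Lemma~\ref{L:mix},
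\[
\Big\Vert\E_{n\le N}\bigotimes_iT^{\ba_i(n)}f_i\Big\Vert_2^2\le\E_{n,m\le N}\Big|\int T^{\ba_j(n)-\ba_j(m)}f_j\cdot\overline{f_j}\,d\mu\Big|\to0 .
\]

(b) Necessity is clear. Conversely, (E) gives joint ergodicity on $\cK$. The distal factor is reached from $\cK$ by a transfinite tower of extensions that are almost periodic along $\Z^r$, and $\Z^r$ is an ergodic set by the mean ergodic theorem. Proposition~\ref{P:lift} and transfinite induction give joint ergodicity on the distal factor. The second hypothesis completes the proof. The final assertion follows because (ii) implies (E).
\end{proof}

\section{Approximation by variable polynomials}\label{S:var}

Fix a scale $g_1,\dots,g_M$. By (S1),
\begin{equation}\label{E:rv}
|g_\nu^{(k)}(x)|=x^{\alpha_\nu-k+o(1)},\qquad g_\nu^{(k)}(y)/g_\nu^{(k)}(x)\to1\ \text{ if }x\to\infty\text{ and }y/x\to1,
\end{equation}
for every $k\ge1$. By (S2) and (S3), $0\le\alpha_1\le\dots\le\alpha_M$. Choose positive integers $L_N$ for which $L_N/N$ tends to zero so slowly that
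\[
L_N=N^{1-o(1)},\qquad L_N|g_\nu'(N)|\to\infty\quad(1\le\nu\le M).
\]
We work on the blocks $I_N=\{N,\dots,N+L_N-1\}$. In this section and the next, limits are taken as $N\to\infty$, uniformly in $n\in I_N$.

Let $W\subseteq\R^r$ be a subspace. A \emph{$W$-valued model} is a formal sum $\bb=\bp+\sum_\nu g_\nu\bc_\nu$, where $\bp$ is a polynomial without constant term and all coefficients lie in $W$. Two models are \emph{distinct} if their coefficients are not all the same.

The following lemma uses the change of variables of \cite[Section~2]{DKS2}, with a separate variable for each function of the scale.

\begin{lemma}\label{L:var}
Let $k\geq1$ and let $\bb_0=0,\bb_1,\dots,\bb_k$ be distinct $W$-valued models. There are $m\in\N$, vectors $q=q(N)\in\N^m$ with $|q|=o(L_N)$, and polynomials $P_0=0,P_1,\dots,P_k$ in $t\in\Z^m$ without constant term, whose coefficients are $W$-valued functions of $(N,n)$, such that:
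\begin{itemize}
\item[(a)] $\bb_j(n+q\cdot t)=\bb_j(n)+P_j(t)+o(1)$ for each fixed $t$;
\item[(b)] not all the $P_j$ are zero;
\item[(c)] if $P_i\ne P_j$, then the coefficient of some monomial of top degree in $P_i-P_j$ converges to a nonzero vector of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case 1.} \emph{Some $\bb_j$ has a nonzero polynomial part, or involves a $g_\nu$ with $\alpha_\nu>0$.}

Choose a small $\delta>0$ and put $K_\nu=[\alpha_\nu/\delta]$. We arrange that, whenever $\alpha_\nu>0$, the number $\alpha_\nu/\delta$ is not an integer and $K_\nu$ exceeds both $\alpha_\nu$ and the degrees of all the polynomial parts. We use a variable $t_0$ with $q_0=1$ and, for each $\nu$ with $\alpha_\nu>0$, a variable $t_\nu$ with
\[
q_\nu=\big\lceil|g_\nu^{(K_\nu)}(N)|^{-1/K_\nu}\big\rceil=N^{1-\alpha_\nu/K_\nu+o(1)}.
\]
Since $\delta<\alpha_\nu/K_\nu<1$, these $q_\nu$ tend to infinity and $|q|=O(N^{1-\delta})$.

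Expand each $g_\nu(n+q\cdot t)$ around $n$ to order $K_\nu$. By \eqref{E:rv} the remainder is at most $N^{\alpha_\nu-\delta(K_\nu+1)+o(1)}=o(1)$; this includes the case $\alpha_\nu=K_\nu=0$. Expand the polynomial parts exactly. This defines the $P_j$ and gives (a).

Now consider $\bb_i-\bb_j$. Suppose that it involves a function with positive exponent. Let $g_\nu$ be the last function that it involves, and let $\bc\neq0$ be its coefficient. Then $P_i-P_j$ has degree at most $K_\nu$. By (S3) and \eqref{E:rv}, the coefficient of $t_\nu^{K_\nu}$ tends to $\pm\bc/K_\nu!$. If there is no such function, then only the polynomial part of $\bb_i-\bb_j$ contributes to $P_i-P_j$. Either that part is zero, and $P_i=P_j$, or its leading coefficient is the coefficient of the top power of $t_0$. This proves (b) and (c).

\textbf{Case 2.} \emph{The $\bb_j$ involve only functions $g_\nu$ with $\alpha_\nu=0$.}

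Let $g_\nu$ be the last function that occurs in any of them. Take $m=1$ and $q=\lceil1/|g_\nu'(N)|\rceil$, so that $q\to\infty$ and $q=o(L_N)$. By the mean value theorem, \eqref{E:rv} and (S3), the increment $g_{\nu'}(n+qt)-g_{\nu'}(n)$ tends to $\pm t$ for $\nu'=\nu$, and to $0$ for $\nu'<\nu$. Hence we can take $P_j(t)$ to be $\pm t$ times the coefficient of $g_\nu$ in $\bb_j$.
\end{proof}

\section{Averages in weakly mixing extensions}\label{S:wm}

Write $\Delta_\gamma F=S^\gamma F\cdot\overline F$ for an action $S$ of an abelian group. The box seminorm of a bounded function $F$ along $\gamma_1,\dots,\gamma_s$ vanishes if, and only if,
\begin{equation}\label{E:box}
\lim_{H_1\to\infty}\E_{h_1\le H_1}\cdots\lim_{H_s\to\infty}\E_{h_s\le H_s}\int\Delta_{h_s\gamma_s}\cdots\Delta_{h_1\gamma_1}F=0 .
\end{equation}
We use one substantial earlier result. It is proved by PET induction and the concatenation theorems of Tao and Ziegler \cite{TZ}.

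\begin{theorem}[{\cite[Theorem~2.5]{DFKS}}]\label{T:DFKS}
Let $p\geq1$, and let $Q_0,\dots,Q_p$ be polynomials on $\Z^m$ with coefficients in $\Z^D$ and nonconstant pairwise differences. For $1\le i\le p$, let $\gamma^{(i)}\ne0$ be the coefficient of a monomial of top degree in $Q_0-Q_i$. There is a finite list $\gamma_1,\dots,\gamma_s$, each entry of which is one of the $\gamma^{(i)}$, with the following property. For every $\Z^D$-system and all bounded $F_0,\dots,F_p$, if $F=F_0$ satisfies \eqref{E:box}, then
\[
\lim_{H\to\infty}\E_{t\in\{1,\dots,H\}^m}\int\prod_{i=0}^pS^{Q_i(t)}F_i=0 .
\]
\end{theorem}

In \cite{DFKS} the seminorm is taken along groups that contain all the top-degree coefficients of $Q_0-Q_i$. Passing to subgroups can only increase a box seminorm \cite[Lemma~2.4]{DKS1}, which gives the form above.

Let $(S^v)_{v\in\R^r}$ be a measure preserving flow on $(Z,\zeta)$, strongly continuous on $L^2(\zeta)$, and let $\cY$ be a factor. The flow is \emph{weakly mixing over $\cY$ along $v$} if, for all bounded $F,G$,
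\[
\lim_{H\to\infty}\E_{h\le H}\norm{\E(S^{hv}F\cdot G|\cY)-S^{hv}\E(F|\cY)\cdot\E(G|\cY)}_2=0 .
\]
In that case, for $|F|\le1$,
\begin{equation}\label{E:step}
\limsup_{H\to\infty}\E_{h\le H}\norm{\E(\Delta_{hv}F|\cY)}_2\le\norm{\E(F|\cY)}_2 .
\end{equation}
A uniformly bounded sequence of functions $(G_N)$ is \emph{equicontinuous} if $\sup_N\norm{S^vG_N-G_N}_1\to0$ as $v\to0$. Constant sequences are equicontinuous, and so are products, conjugates and translates of equicontinuous sequences.

\begin{proposition}\label{P:wm}
Suppose that the flow is weakly mixing over $\cY$ along every nonzero vector of $W$. Let $\bb_0,\dots,\bb_k$ be distinct $W$-valued models, let $G_{0,N}=G$ be a fixed bounded function with $G\perp\cY$, and let $(G_{j,N})_N$ be equicontinuous for $1\le j\le k$. Then
\[
\sigma_N:=\E_{n\in I_N}\int\prod_{j=0}^kS^{\bb_j(n)}G_{j,N}\,d\zeta\to0 .
\]
\end{proposition}

\begin{proof}
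We induct on $k$. For $k=0$ the integral is $\int G\,d\zeta=0$. Let $k\geq1$. We may assume that all functions are bounded by $1$ and, composing with $S^{-\bb_0(n)}$, that $\bb_0=0$. Pass to a subsequence along which $\sigma_N\to\sigma$; we show that $\sigma=0$.

Apply Lemma~\ref{L:var}. Split $\{0,\dots,k\}$ into classes $C_0\ni0,C_1,\dots,C_p$ according to the polynomial $P_j$, and let $Q_i$ be the polynomial of the class $C_i$. By part (b) of the lemma, $p\geq1$. Put
\[
H_i^{N,n}=\prod_{j\in C_i}S^{\bb_j(n)}G_{j,N}.
\]
For fixed $t$, shifting $I_N$ by $q\cdot t=o(L_N)$ changes $\sigma_N$ by $o(1)$. By part (a) and equicontinuity,
\begin{equation}\label{E:shift}
\sigma_N=\E_{n\in I_N}\int\prod_{i=0}^pS^{Q_i(t)}H_i^{N,n}\,d\zeta+o(1).
\end{equation}

Let $\Gamma$ be the group of $W$-valued functions of $(N,n)$ generated by the coefficients of the $Q_i$. It is finitely generated and torsion-free, so $\Gamma\cong\Z^D$. Consider the distribution of
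\[
\big(H_i^{N,n}(S^{\gamma(N,n)}z)\big)_{0\le i\le p,\ \gamma\in\Gamma}\in(\D^{p+1})^\Gamma,
\]
where $z$ has law $\zeta$ and $n$ is uniform in $I_N$. It is invariant under the shift action of $\Gamma$. Along a further subsequence it converges weakly, and the limit defines a $\Gamma$-system, whose action we also denote by $S$. Let $F_i$ be the coordinate function with index $(i,0)$. By \eqref{E:shift},
\[
\sigma=\int\prod_{i=0}^pS^{Q_i(t)}F_i\qquad\text{for every }t\in\N^m .
\]

By Theorem~\ref{T:DFKS} and part (c) of the lemma, it suffices to verify \eqref{E:box} for $F_0$ when each $\gamma_i\in\Gamma$ converges to a nonzero vector $v_i\in W$. Fix $h=(h_1,\dots,h_s)$ and write $\Delta_h=\Delta_{h_sv_s}\cdots\Delta_{h_1v_1}$. Equicontinuity gives, along our subsequence,
\[
\int\Delta_{h_s\gamma_s}\cdots\Delta_{h_1\gamma_1}F_0=\lim_N\E_{n\in I_N}\int\prod_{j\in C_0}S^{\bb_j(n)}\Delta_hG_{j,N}\,d\zeta .
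\]
The class $C_0$ has at most $k$ elements. By the induction hypothesis, we may therefore replace the fixed function $\Delta_hG$ by $\E(\Delta_hG|\cY)$ without changing this limit. So its modulus is at most $\norm{\E(\Delta_hG|\cY)}_2$. Averaging in $h_s,\dots,h_1$ and using \eqref{E:step} $s$ times, we bound the expression in \eqref{E:box} by $\norm{\E(G|\cY)}_2=0$.
\end{proof}

\section{Proof of the main result}\label{S:main}

\subsection{Primitive extensions in real directions}
The \emph{suspension} of a system is the flow on $\hat X=X\times[0,1)^r$ given by
\[
\hat T^v(x,s)=\big(T^{[s+v]}x,\ s+v-[s+v]\big),\qquad v\in\R^r.
\]
A factor $\cY$ gives a factor $\hat\cY$ of the flow, generated by $\cY$ and the coordinate $s$. For a function $f$ on $X$, put $\hat f(x,s)=f(x)$. If $(f_N)$ is uniformly bounded, then $(\hat f_N)$ is equicontinuous, because $[s+v]=0$ outside a set of $s$ of measure $O(|v|)$.

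For a subspace $V\subseteq\R^r$, let $V_R$ be the set of integer points within distance $R$ of $V$. \emph{Almost periodic along $V$} will mean almost periodic along $V_R$ for every $R$.

We recall the dichotomy behind the Furstenberg--Zimmer structure theorem \cite{FuK}, \cite[Chapter~6]{Fu81}. It needs no ergodicity assumption. If a flow is not weakly mixing over a factor $\cY$ along $v$, then there is a bounded function $F\neq0$ with $F\perp\cY$ for which $\{S^{hv}F:h\in\Z\}$ is $\cY$-compact.

\begin{lemma}\label{L:prim}
Let $\cY\subsetneq\cX$ be a factor. There are a subspace $V\subseteq\R^r$ and a factor $\cX'\supsetneq\cY$ such that $\cX'$ is almost periodic over $\cY$ along $V$, and the suspension of $\cX'$ is weakly mixing over $\hat\cY$ along every $v\notin V$.
\end{lemma}

\begin{proof}
Choose $V$ of maximal dimension among the subspaces along which some factor $\cX'\supsetneq\cY$ is almost periodic over $\cY$. The zero subspace has this property. Suppose that weak mixing fails along some $v\notin V$, and let $F$ be given by the dichotomy for the suspension of $\cX'$.

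Each $u\in(\R v)_R$ has the form $hv+w$ with $h\in\Z$ and $|w|\le R+|v|$. The functions $\hat T^wF$, for such $w$, form a norm compact set, and each of them has a $\hat\cY$-compact orbit under $\hat T^v$. Hence $\{\hat T^uF:u\in(\R v)_R\}$ is $\hat\cY$-compact.

Choose a bounded $\varphi$ such that $f=\int F(\cdot,s)\varphi(s)\,ds$ is nonzero. Then $f\in L^\infty(\cX')$ and $f\perp\cY$. For integer $u$ we have $\hat T^u=T^u\times\mathrm{id}$, and in the definition of $\hat\cY$-compactness the $g_i$ can be taken to be tensor products. Integrating in $s$, we see that $f$ is almost periodic over $\cY$ along $\R v$.

So the functions in $L^\infty(\cX')$ that are almost periodic along $\R v$ define a factor $\cX''\supsetneq\cY$, which is almost periodic along both $V$ and $\R v$. For each $R$ there is $R'$ with $(V+\R v)_R\subseteq V_{R'}+(\R v)_{R'}$. Applying the two approximations in turn shows that $\cX''$ is almost periodic along $V+\R v$. This contradicts the choice of $V$.
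\end{proof}

\subsection{The weakly mixing step}
Fix an admissible family as in \eqref{E:adm}, and move the constant terms of the $\bp_j$ into the $\be_j$. For $0\le i<j\le\ell$, let $V^{ij}\subseteq\R^r$ be the span of the coefficients of $\bp_i-\bp_j$ and of the vectors $\bc_{i,\nu}-\bc_{j,\nu}$.

\begin{proposition}\label{P:trans}
Let $\cY$, $\cX'$ and $V$ be as in Lemma~\ref{L:prim}, and suppose that $V$ contains none of the $V^{ij}$. If $f_1,\dots,f_\ell\in L^\infty(\cX')$ and $f_m\perp\cY$ for some $m$, then \eqref{E:avg} tends to $0$ in $L^2(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\cX'=\cX$ and that the $f_j$ are bounded by $1$. We claim that, for any functions $f_{0,N}$ bounded by $1$,
\begin{equation}\label{E:block}
\E_{n\in I_N}\Big|\int f_{0,N}\prod_{j=1}^\ell T^{\ba_j(n)}f_j\,d\mu\Big|\to0 .
\end{equation}
The convergence in \eqref{E:block} is then uniform in the choice of $f_{0,N}$. Cut $\{1,\dots,N\}$ into consecutive blocks and a remainder of length $o(N)$, and test against the conjugate of \eqref{E:avg}. The proposition follows.

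To prove \eqref{E:block}, let $W$ be a complement of $V$, and let $\bb_j$ be the projection of $\bp_j+\sum_\nu g_\nu\bc_{j,\nu}$ onto $W$ along $V$. By hypothesis, the models $\bb_0=0,\bb_1,\dots,\bb_\ell$ are distinct. Put $w_{j,N}=[\be_j(N)]$. Since $\be_j$ is flat, there is $R$ such that, for large $N$, all $n\in I_N$ and all $s\in[0,1)^r$,
\[
\ba_j(n)=[\bb_j(n)+s]+w_{j,N}+u_j\qquad\text{with }u_j=u_j(N,n,s)\in V_R .
\]

Fix $\varepsilon>0$. For $j=1,\dots,\ell$ in turn, approximate the functions $T^uf_j$, $u\in V_R$, by sums $\sum_ic_ig_{j,i}$ as in the definition of $\cY$-compactness. At each stage we choose the accuracy in terms of the sup norms of the earlier approximants. Since $T^uf_m\perp\cY$, subtracting conditional expectations lets us assume that $g_{m,i}\perp\cY$. All translates of the coefficients $c_i$ are $\cY$-measurable and bounded by $1$. Hence, for every $s$, the absolute value in \eqref{E:block} is at most $\varepsilon$ plus a sum, over a fixed finite set of tuples $(\phi_1,\dots,\phi_\ell)$ of bounded functions with $\phi_m\perp\cY$, of the quantities
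\[
\Phi(N,n,s)=\Big\Vert\E\Big(f_{0,N}\prod_{j=1}^\ell T^{[\bb_j(n)+s]+w_{j,N}}\phi_j\Big|\cY\Big)\Big\Vert_2 .
\]
By the Cauchy--Schwarz inequality, it suffices to show that $\E_{n\in I_N}\int\Phi(N,n,s)^2\,ds\to0$.

Let $(Z,\zeta,S)$ be the suspension of the relatively independent self-joining $X\times_\cY X$. It is weakly mixing over $\hat\cY$ along every nonzero vector of $W$, as one checks on tensor products. Write $\phi_0=f_{0,N}$, and let $G_{j,N}$ be the function on $Z$ defined by
\[
T^{w_{j,N}-w_{m,N}}\phi_j\otimes T^{w_{j,N}-w_{m,N}}\overline{\phi_j},\qquad 0\le j\le\ell .
\]
Then
\[
\int\Phi(N,n,s)^2\,ds=\int\prod_{j=0}^\ell S^{\bb_j(n)}G_{j,N}\,d\zeta .
\]
The sequences $(G_{j,N})_N$ are equicontinuous. The function $G_{m,N}$ does not depend on $N$, and its conditional expectation on $\hat\cY$ is $|\E(\phi_m|\cY)|^2=0$. Proposition~\ref{P:wm}, with $m$ as the distinguished index, completes the proof.
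\end{proof}

\subsection{Conclusion}
Both directions of Theorem~\ref{T:main} will follow from the next statement.

\begin{proposition}\label{P:crit}
Let $\ba_1,\dots,\ba_\ell$ be admissible and let the system be ergodic. Suppose that \emph{(E)} holds and that, for all $0\le i<j\le\ell$, the set $(V^{ij})_R$ is ergodic for some $R$. Then $\ba_1,\dots,\ba_\ell$ are jointly ergodic.
\end{proposition}

\begin{proof}
By (E) and Zorn's lemma, there is a maximal factor $\cY\supseteq\cK$ on which the sequences are jointly ergodic. Suppose that $\cY\ne\cX$, and take $V$ and $\cX'$ from Lemma~\ref{L:prim}.

If $V$ contains some $V^{ij}$, then $\cX'$ is almost periodic over $\cY$ along an ergodic set, and Proposition~\ref{P:lift} gives joint ergodicity on $\cX'$. Otherwise, Proposition~\ref{P:trans} lets us replace each $f_j\in L^\infty(\cX')$ by $\E(f_j|\cY)$, and again we get joint ergodicity on $\cX'$. Both cases contradict maximality.
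\end{proof}

\begin{proof}[Proof of the sufficiency of \emph{(i)} and \emph{(ii)} in Theorem~\ref{T:main}]
Condition (ii) implies that the system is ergodic, that (E) holds, and that each $(T^{\ba_j(n)})_n$ is ergodic. Together with (i), this shows that $(T^{\bd(n)})_n$ is ergodic for $\bd=\ba_i-\ba_j$ and all $0\le i<j\le\ell$. Hence $\E_{N<n\le2N}T^{\bd(n)}f\to\int f\,d\mu$ in norm. The same remains true after applying $T^{-w_N}$, where $w_N=[\be_i(N)-\be_j(N)]$.

So the distributions of $\bd(n)-w_N$, for $N<n\le2N$, are weakly ergodic. By flatness they are supported in $(V^{ij})_R$ for a fixed $R$. Proposition~\ref{P:crit} applies.
\end{proof}

\begin{proof}[Proof of the necessity of \emph{(i)} and \emph{(ii)} in Theorem~\ref{T:main}]
Joint ergodicity implies that the system is ergodic, so (ii) follows from Theorem~\ref{T:arb}(a). Let $\bd=\ba_i-\ba_j$, and suppose that $\be_i-\be_j$ is bounded. Set $f_k=1$ for $k\neq i,j$ and integrate \eqref{E:avg}. This shows that the distributions of $\bd(n)$, $n\le N$, are weakly ergodic. They are supported within bounded distance of $V^{ij}$. Testing on eigenfunctions shows that the single admissible sequence $\bd$ satisfies (E). By Proposition~\ref{P:crit} with $\ell=1$, the sequence $(T^{\bd(n)})_n$ is ergodic.
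\end{proof}

\section{Applications and limits of the method}\label{S:app}

\subsection{Hardy field and tempered functions}

\begin{proof}[Proof of Corollary~\ref{C:HT}]
Enlarge the Hardy field so that it contains $x$ and $\log x$. We use L'H\^opital's rule in the following form: if $f\prec h$ in a Hardy field and $|h|$ tends to $0$ or $\infty$, then $f'\prec h'$.

Choose $D$ so that all the Hardy field functions involved are $\prec x^D$. Their span, together with $1,x,\dots,x^D$, has a basis of functions with pairwise different growth rates that includes these monomials. A basis element that is $O(\log x)$ is either bounded or has derivative $O(1/x)$, so it is flat. Let $g$ be any other basis element that is not a monomial. Then $\log x\prec g$, which gives (S2). Since $g$ does not have the growth rate of a monomial, each $|g^{(k)}|$ tends to $0$ or $\infty$. This gives (S3) among such functions.

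For (S1), let $\beta_k=\lim xg^{(k+1)}(x)/g^{(k)}(x)$, so that $|g^{(k)}(x)|=x^{\beta_k+o(1)}$. The number $\beta_0$ is finite. If $\beta_k\ne0$, then $\beta_{k+1}=\beta_k-1$. If $\beta_k=0$, then $\beta_{k+1}\le-1$. Strict inequality would make $g^{(k)}$ converge at a polynomial rate, necessarily to $0$, contradicting $\beta_k=0$. Thus $\beta_k=\beta_0-k$.

For a function $g$ with a positive non-integer exponent $\alpha$, whether in the Hardy field or in $\mathcal T^*$, induction gives
\[
g^{(k)}(x)\sim\alpha(\alpha-1)\cdots(\alpha-k+1)\,g(x)/x^k .
\]
So the $t_i$ satisfy (S1) and (S2). Order the $t_i$ together with the basis elements $g$ above by growth, as the hypothesis allows. For two functions with different exponents, (S3) follows from the first relation in \eqref{E:rv}. For equal exponents, when one of the functions is a $t_i$, it follows from the last display. Hence these functions form a scale, and \eqref{E:adm} holds.
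\end{proof}

\begin{remark}
The average in \eqref{E:block} has nonnegative terms, so the estimate survives restriction to a set of positive lower density. Theorem~\ref{T:main} therefore also holds, with the same proof, for the sequences $\ba_j\circ\phi$, where $\phi\colon\N\to\N$ is any strictly increasing sequence with $\phi(n)=O(n)$.
\end{remark}

\subsection{Two counterexamples}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
We use Ledrappier's system \cite{Le}. It is the shift on the group of $x\in(\Z/2\Z)^{\Z^2}$ such that $x_u+x_{u+(1,0)}+x_{u+(0,1)}=0$ for all $u$, with Haar measure. It is mixing. The character $f(x)=(-1)^{x_0}$ has integral zero and satisfies
\begin{equation}\label{E:Led}
f\cdot T^{(2^k,0)}f\cdot T^{(0,2^k)}f=1\qquad(k\ge0).
\end{equation}

For eventually increasing integer sequences $A$ and $B$, put
\[
\ba_1=(A,A),\qquad\ba_2=(B,A),\qquad\ba_3=(A,B),\qquad d=B-A .
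\]
The differences are $d(n)$ times fixed nonzero vectors. Mixing gives (ii), by the estimate displayed in the proof of Theorem~\ref{T:arb}(a). The integral of $\prod_jT^{\ba_j(n)}f$ is always $0$ or $1$, and by \eqref{E:Led} it is $1$ when $d(n)$ is a power of $2$. So joint ergodicity fails whenever this happens on a set of positive upper density.

For (b), take $A(n)=n$ and $B(n)=[n+\log_2n]$. Then $d(n)=[\log_2n]$ tends to infinity, so the weak form of (i) holds by mixing. For $N=2^{2^k+1}-1$, more than half of the integers $n\le N$ have $d(n)=2^k$.

For (a), choose a smooth compactly supported $\chi\ge0$ with $\sum_{m\in\Z}\chi(y-m)=1$, equal to $1$ on $[\frac14,\frac34]$ and supported in $[-\frac14,\frac54]$. Put
\[
\kappa(m)=m-[\sqrt m]^2,\qquad b(x)=\sum_{m\geq0}2^{\kappa(m)}\chi(\log^2x-m).
\]
Since $0\le\kappa(m)\le2\sqrt m$, we have $b^{(k)}(x)=O_k(x^{3/2-k})$ for all $k\ge0$. Hence $x^{5/2}$ and $x^{5/2}+b(x)$ belong to $\mathcal T^*$. Let $A$ and $B$ be their integer parts. Then $|d(n)-b(n)|\le1$. Moreover, $d(n)$ is a power of $2$ whenever the fractional part of $\log^2n$ lies in $[\frac14,\frac34]$, and this happens on a set of density $1/2$.

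It remains to check (i). The range $e^j\le n<e^{j+1}$ corresponds to $j^2\le m<(j+1)^2$, where $m=[\log^2n]$, and each such $m$ accounts for $O(e^j/j)$ integers $n$. Except for the first and last $m$ in this range, $b(n)$ lies between $2^{m-j^2-1}$ and $2^{m-j^2+1}$. So an interval of length $R$ contains $d(n)$ for only $O_R(e^j/j)$ of these $n$, uniformly in its position. Summing in $j$, we see that the proportion of pairs $n,n'\le N$ with $|d(n)-d(n')|\le R$ is $O_R(1/\log N)$. Expanding the square of the $L^2$ norm and using mixing now gives (i).
\end{proof}

\end{document}
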